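\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Nehari's theorem and factorization]{Nehari's theorem for arbitrary pairs of symmetric spaces and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the bounded Hankel operators between Hardy spaces built upon two arbitrary symmetric spaces. They are exactly those having a symbol which is a pointwise multiplier on the closed disc. We also determine all pairs of spaces for which the symbol can be placed on the circle, that is, for which Nehari's theorem holds in its classical form. For Orlicz spaces boundedness is expressed by a truncated Young conjugate, and Nehari's theorem turns out to be equivalent to factorization.
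\end{abstract}
\maketitle

\section{Introduction}

A function $b$ on the circle $\T$ defines the Hankel operator $H_bf=(I-P)(bf)$, where $f$ is analytic and $P$ is the Riesz projection. By Nehari's theorem \cite{Ne57}, $H_b$ is bounded on $H^2$ if and only if $b\in L^\infty+H^1$. When the domain and the target are built upon different spaces $X$ and $Y$, the role of $L^\infty$ should pass to the space $M(X,Y)$ of pointwise multipliers. The expected statement is
\begin{equation}\label{N}
H_b\text{ is bounded from }H[X]\text{ to }Y\iff b\in M(X,Y)+H^1 .
\end{equation}

For Orlicz spaces the right-hand side is well understood. Le\'snik and Tomaszewski \cite{LT17} proved that
\begin{equation}\label{LT}
M(L^{\varphi_1},L^\varphi)=L^{\varphi\ominus\varphi_1},\qquad
\varphi\ominus\varphi_1(u)=\sup_{s}\{\varphi(su)-\varphi_1(s)\}.
\end{equation}
They deduced that $L^{\varphi_1}$ factorizes $L^\varphi$ over a finite nonatomic measure space exactly when
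\begin{equation}\label{inv}
\varphi_1^{-1}\,(\varphi\ominus\varphi_1)^{-1}\approx\varphi^{-1}\quad\text{for large arguments}.
\end{equation}

The left-hand side has been described only for special pairs. After the work of Janson, Peetre and Semmes \cite{JPS84}, Volberg and Tolokonnikov \cite{VT87} expressed the symbols through weak factorization, and made the answer concrete when strong factorization holds. Le\'snik \cite{Le19} proved \eqref{N} for separable $X\subset Y$ and $Y$ with nontrivial Boyd indices, provided that $X$ factorizes $Y$ or the indices of $X$ and $Y$ are separated. The criteria for Hardy--Orlicz spaces in \cite{ST12} and \cite{DF25} require the growth of the two Young functions to be ordered. Two questions thus remain: which Hankel operators are bounded for a general pair $X,Y$, and for which pairs is \eqref{N} true?

We answer both, for all symmetric spaces with the Fatou property. Our main Theorem \ref{main} says that \eqref{N} is always true once multipliers are allowed to live on the closed disc. Namely, $H_b$ is bounded if and only if there is a measure $\mu$ on $\overline\D$ such that
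\[
\widehat b(-n)=\int z^n\,d\mu\quad(n\ge1),\qquad
\int|fg|\,d|\mu|\le C\|f\|_X\|g\|_{Y'}\quad(f,g\text{ analytic}).
\]
For $X=Y$ this is the familiar representation of $BMO$ by Carleson measures \cite{Ca76}. Theorems \ref{discrete} and \ref{orlicz} make the condition explicit and, if one of the spaces has nontrivial Boyd indices, turn it into a condition on the mean oscillation of $b$. For Orlicz spaces the answer involves the truncated conjugate, which in \cite{LT17} was only a tool of the proof.

Theorem \ref{circle} answers the second question: \eqref{N} holds if and only if passing to multipliers commutes with dyadic discretization. Finally, Theorem \ref{factor} shows that for Orlicz spaces \eqref{N} is equivalent to factorization, and so to \eqref{inv}. In particular, Nehari's theorem fails for some reflexive Orlicz spaces $X\subset Y$.

\section{Notation and preliminaries}

Let $m$ be the normalized Lebesgue measure on $\T$, $|E|=m(E)$, and let $d$ be the normalized arc distance. A \emph{symmetric space} is a complex rearrangement invariant Banach function space on $\T$ with the Fatou property; we refer to \cite{BS88} for the basic facts. Throughout, $X$ and $Y$ are symmetric spaces, $X'$ is the K\"othe dual and $f^*$ is the decreasing rearrangement. We write $A\lesssim B$ for $A\le CB$. Up to the end of Section 3 the constants are absolute; later they may depend on $X$ and $Y$.

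For $C\ge1$ we have
\begin{equation}\label{dil}
|\{|f|>s\}|\le C|\{|g|>s\}|\text{ for all }s>0\ \Longrightarrow\ \|f\|_X\le C\|g\|_X .
\end{equation}
Let $\cM$ be the uncentered maximal operator and put $f^\natural=(\cM|f|^{1/2})^2$. Since
\[
(f^\natural)^*(t)\lesssim\Big(\int_0^1f^*(st)^{1/2}ds\Big)^2\le2\int_0^1f^*(st)s^{1/2}ds
\]
and $\|f^*(s\,\cdot)\|_X\le\|f\|_X/s$, every symmetric space satisfies
\begin{equation}\label{nat}
\|f^\natural\|_X\lesssim\|f\|_X .
\end{equation}

The norm of $M(X,Y)=\{a:aX\subset Y\}$ is the supremum of $\int|afg|\,dm$ over $\|f\|_X\le1$, $\|g\|_{Y'}\le1$. This space is either trivial or symmetric \cite{KLM13}. We say that $X$ \emph{factorizes} $Y$ if $X\odot M(X,Y)=Y$, where $\odot$ denotes the pointwise product of spaces.

A \emph{Young function} $\varphi:[0,\infty)\to[0,\infty]$ is convex, left-continuous, vanishes at $0$, and is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. The space $L^\varphi$ carries the Luxemburg norm given by the modular $I_\varphi$. We put $\varphi^{-1}(v)=\max\{u:\varphi(u)\le v\}$, so that $\|\chi_E\|_\varphi=1/\varphi^{-1}(1/|E|)$. The supremum in \eqref{LT} is over $s$ with $\varphi_1(s)<\infty$. As in \cite{LT17},
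\[
\varphi\ominus_a\varphi_1(u)=\sup_{0\le s\le a}\{\varphi(su)-\varphi_1(s)\}.
\]

Let $H[X]=H^1\cap X$, let $\cA$ be the disc algebra, and let the subscript $0$ indicate vanishing at the origin. We write $\cP_z$ for the Poisson kernel, $\cP[h]$ for the Poisson integral and $f_r(z)=f(rz)$. For $b\in L^1$ define
\[
\|H_b\|=\sup\Big\{\Big|\int bfg\,dm\Big|:f\in H^\infty,\ g\in H^\infty_0,\ \|f\|_X\le1,\ \|g\|_{Y'}\le1\Big\}.
\]
We call $H_b$ \emph{bounded} (from $H[X]$ to $Y$) if this number is finite. If $Y$ has nontrivial Boyd indices, it is equivalent to the norm of $f\mapsto(I-P)(bf)$ from $(H^\infty,\|\cdot\|_X)$ to $Y$. The definition by the form remains meaningful when $P$ is unbounded on $Y$. As $\|f_r\|_X\le\|f\|_X$, it suffices to take $f\in\cA$ and $g\in\cA_0$.

\begin{lemma}\label{outer}
If $F\in H_0^\infty$ and $|F|\le uv$ on $\T$, then $|\int bF\,dm|\le\|H_b\|\,\|u\|_X\|v\|_{Y'}$.
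\end{lemma}
\begin{proof}
For $0<\varepsilon<1$ let $f$ be outer with $|f|=\min(u+\varepsilon,1/\varepsilon)$. Then $g=F/f\in H_0^\infty$ and $|g|\le v+\varepsilon\|F\|_\infty$. Let $\varepsilon\to0$.
\end{proof}

For a weight $w$ with $w,1/w\in L^\infty$ the Hahn--Banach theorem gives
\begin{equation}\label{D}
D_b(w):=\inf_h\int|b-h|\,w\,dm=\sup\Big\{\Big|\int bF\,dm\Big|:F\in H_0^\infty,\ |F|\le w\Big\},
\end{equation}
where $h$ runs over analytic polynomials.

Below $Q,R,J$ denote half-open dyadic arcs, including $\T$, and $3Q$ is the union of $Q$ and its neighbours of the same length. The \emph{box} and the \emph{tile} of $Q$ are
\begin{gather*}
S_Q=\{r\zeta:\zeta\in Q,\ 1-|Q|\le r\le1\},\\
W_Q=\{r\zeta:\zeta\in Q,\ 1-|Q|\le r<1-|Q|/2\}.
\end{gather*}
For $0\le h\in L^1$, $h\ne0$, put
\[
p_R(\zeta)=\frac{|R|}{(|R|+d(\zeta,R))^2},\qquad [h]_Q=\max_{R\supset Q}\int hp_R\,dm .
\]
Notice that $[h]_Q$ increases when $Q$ shrinks.

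\begin{lemma}\label{av}
\begin{enumerate}
\item[(a)] If $z\in\overline{W_Q}$, then $\cP_z\approx p_Q$. Hence $|f(z)|^\gamma\lesssim[\,|f|^\gamma]_Q$ for $f\in H^\infty$, $\gamma>0$.
\item[(b)] $[h]_Q\lesssim(1+d(\zeta,Q)/|Q|)\,\cM h(\zeta)$ for all $\zeta\in\T$.
\item[(c)] The union of the arcs $Q\subset R$ with $[h]_Q>\lambda[h]_R$ has measure $\lesssim|R|/\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the formula for $\cP_z$ and subharmonicity of $|f|^\gamma$. For (b), $p_R\lesssim\sum_{j\ge0}4^{-j}|R|^{-1}\chi_{2^jR}$, and $2^jR\cup\{\zeta\}$ lies in an arc of length at most $2^j|R|+d(\zeta,R)$. Moreover, $d(\zeta,R)/|R|\le d(\zeta,Q)/|Q|$ when $R\supset Q$. For (c), if $J\subset R$ then $p_J\le4p_R$ outside $3R$. So $[h]_Q\lesssim[h]_R+\cM(h\chi_{3R})$ on $Q\subset R$. Now use $\int_{3R}h\,dm\lesssim|R|[h]_R$ and the weak type of $\cM$.
\end{proof}

A \emph{tree} is a finite family $\cS$ of dyadic arcs containing $\T$. The \emph{children} of $Q\in\cS$ are the maximal members of $\cS$ strictly contained in $Q$. Let $\Omega_Q$ be $S_Q$ with the boxes of the children removed, and let $E_Q=\Omega_Q\cap\T$. The regions $\Omega_Q$ partition $\overline\D$. The tree is \emph{sparse} if $|E_Q|\ge|Q|/2$ for all $Q\in\cS$.

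Let $\ell_Q$ be the arc length on $\partial\Omega_Q\cap\D$. This set is covered by the boundaries of the boxes of $Q$ and of its children, and the children are disjoint. Therefore
\begin{equation}\label{len}
\ell_Q(\D)\lesssim|Q|,\qquad \ell_Q(\overline{S_R})\lesssim|R|\quad\text{for all }R.
\end{equation}
We shall use Carleson's embedding theorem \cite[Chapter I]{Ga07}: if $\nu\ge0$ is a measure on $\D$ with $\nu(\overline{S_R})\lesssim|R|$ for all $R$, then $\int\cP[h]^p\,d\nu\le C_p\int h^p\,dm$ for $h\ge0$ and $p>1$.

\section{Symbols of Hankel operators}

\begin{definition}
The space $M_\D(X,Y)$ consists of the complex Borel measures $\mu$ on $\overline\D$ for which
\[
\|\mu\|_{M_\D}=\sup\Big\{\int|fg|\,d|\mu|:f,g\in\cA,\ \|f\|_X\le1,\ \|g\|_{Y'}\le1\Big\}<\infty .
\]
A measure $\mu$ is a \emph{symbol} of $H_b$ if $\int bF\,dm=\int F\,d\mu$ for all $F\in\cA_0$.
\end{definition}

Testing on dilations of outer functions shows that $\|a\,dm\|_{M_\D}=\|a\|_{M(X,Y)}$. Thus $M(X,Y)$ is the part of $M_\D(X,Y)$ given by functions on the circle.

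The first lemma lets us subtract from $b$ different analytic functions on different regions. Gluing along contours in this way goes back to Carleson's proof of the corona theorem (see \cite[Chapter VIII]{Ga07}).

\begin{lemma}\label{cauchy}
Let $\cS$ be a tree and let $F\in\cA_0$ satisfy $|F|\le u_Q$ on $\Omega_Q$, where $u_Q$ are constants. Let $h_Q$ be analytic polynomials and $B_Q\ge0$ continuous functions on $\D$ such that $|h_Q-h_{Q'}|\le B_Q+B_{Q'}$ on $\partial\Omega_Q\cap\partial\Omega_{Q'}\cap\D$. Then
\[
\Big|\int bF\,dm\Big|\le\sum_{Q\in\cS}u_Q\Big(\int_{E_Q}|b-h_Q|\,dm+\int B_Q\,d\ell_Q\Big).
\]
\end{lemma}
\begin{proof}
On $E_Q$ write $b=(b-h_Q)+h_Q$. Since $h_QF/z\in\cA$, Cauchy's theorem gives
\[
\sum_Q\int_{E_Q}h_QF\,dm=-\frac1{2\pi i}\sum_Q\int_{\partial\Omega_Q\cap\D}h_QF\,\frac{dz}z .
\]
The contours consist of finitely many edges lying in $|z|\ge1/2$. Each edge separates two regions $\Omega_Q,\Omega_{Q'}$ and is traversed once in each direction. On such an edge $|F|\le\min(u_Q,u_{Q'})$ by continuity, so $|(h_Q-h_{Q'})F|\le u_QB_Q+u_{Q'}B_{Q'}$.
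\end{proof}

The next lemma is the heart of the matter. It converts a pointwise majorization in the disc into an estimate by boundary weights, with a constant independent of the number of terms.

\begin{lemma}\label{key}
Let $F\in\cA_0$ and $G_1,\dots,G_N\in\cA$ satisfy $|F|\le\sum_i|G_i|$ on $\overline\D$. Let $k_i\ge|G_i|^{1/4}$ be functions on $\T$ with $k_i,1/k_i\in L^\infty$, and put $w_i=(\cM k_i)^4$. Then for every $b\in L^1$
\[
\Big|\int bF\,dm\Big|\lesssim\sum_{i=1}^ND_b(w_i).
\]
\end{lemma}
\begin{proof}
Put $V_i(Q)=[k_i]_Q^4$ and $V=\sum_iV_i$. By Lemma \ref{av}(a), $|F|\lesssim V(Q)$ on $W_Q$. Choose $n$ so large that the oscillation of $F$ on every box $S_Q$ with $|Q|=2^{-n}$ is at most $V(\T)$. For these arcs $|F|\lesssim V(Q)$ on the whole of $S_Q$.

Build a tree $\cS$ starting from $\T$. The children of $Q$ are the maximal arcs $Q'\subset Q$ with $|Q'|\ge2^{-n}$ and $V(Q')>2V(Q)$. Then $|F|\lesssim V(Q)$ on $\Omega_Q$. Denote by $\widehat Q$ the parent of $Q$ in $\cS$ and put
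\[
\Delta_i(Q)=V_i(Q)-V_i(\widehat Q),\qquad\Delta_i(\T)=V_i(\T),\qquad
\theta_i(Q)=\frac{\Delta_i(Q)}{\sum_j\Delta_j(Q)} .
\]
The numbers $\theta_i(Q)$ are nonnegative and add up to $1$. As $\sum_j\Delta_j(Q)\ge V(Q)/2$, we have
\begin{equation}\label{theta}
V(Q)\theta_i(Q)\le2\Delta_i(Q).
\end{equation}

Take any analytic polynomials $h_i$, and let $\beta_i=b-h_i$ and $B_i=\cP[|\beta_i|^{1/16}]^{16}$. Since $|h_i-h_j|^{1/16}$ is subharmonic and $h_i-h_j=\beta_j-\beta_i$ on $\T$,
\[
|h_i-h_j|\le2^{16}(B_i+B_j)\quad\text{in }\D .
\]
Put $h_Q=\sum_i\theta_i(Q)h_i$ and $B_Q=2^{16}\sum_i\theta_i(Q)B_i$. The identity
\[
h_Q-h_{Q'}=\sum_{i,j}\theta_i(Q)\theta_j(Q')(h_i-h_j)
\]
shows that Lemma \ref{cauchy} applies. Together with \eqref{theta} it yields
\begin{equation}\label{two}
\Big|\int bF\,dm\Big|\lesssim\sum_i\sum_{Q\in\cS}\Delta_i(Q)\Big(\int_{E_Q}|\beta_i|\,dm+\int B_i\,d\ell_Q\Big).
\end{equation}
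It is enough to bound the inner sum by a multiple of $\int|\beta_i|w_i\,dm$ and then take the infimum over $h_i$. Fix $i$.

The integrals over $E_Q$ cause no difficulty. These sets are disjoint, and $\Delta_i(Q)\le V_i(Q)\lesssim w_i$ on $Q$ by Lemma \ref{av}(b).

A point $z\in\partial\Omega_Q\cap\D$ belongs to $\overline{W_J}$ for some $J\subset Q$. By Lemma \ref{av}(a) and (b),
\[
\cP[w_i^{-1/8}](z)\lesssim V_i(J)^{-1/8}\int\Big(1+\frac{d(\zeta,J)}{|J|}\Big)^{1/2}p_J(\zeta)\,dm(\zeta)\lesssim V_i(Q)^{-1/8}.
\]
Hence, by the Cauchy--Schwarz inequality,
\[
B_i(z)\le\cP[(|\beta_i|w_i)^{1/8}](z)^8\,\cP[w_i^{-1/8}](z)^8\lesssim\frac{\cP[(|\beta_i|w_i)^{1/8}](z)^8}{V_i(Q)} .
\]
The remaining part of the inner sum in \eqref{two} is therefore dominated by
\[
\int\cP[(|\beta_i|w_i)^{1/8}]^8\,d\nu,\qquad\text{where}\quad\nu=\sum_{Q\in\cS}\frac{\Delta_i(Q)}{V_i(Q)}\,\ell_Q .
\]
Carleson's theorem with $p=8$ will finish the proof, once we show that $\nu(\overline{S_R})\lesssim|R|$.

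Suppose $\ell_Q(\overline{S_R})>0$. Then $\overline{S_R}$ meets the closure of a tile $W_J\subset\Omega_Q$, so $|J|\le2|R|$ and $\overline J\cap\overline R\neq\emptyset$. Consequently, either $Q$ lies in one of the arcs $R'$ of length $|R|$ forming $3R$, or $\Omega_Q$ contains the tile of one of the at most six arcs of length $|R|$ or $2|R|$ touching $R$. Arcs $Q$ of the second kind contribute $\lesssim|R|$, by \eqref{len} and $\Delta_i\le V_i$. Those of the first kind contribute, for each $R'$, at most a multiple of
\begin{equation}\label{chain}
\int_{R'}\ \sum_{Q\in\cS,\ \zeta\in Q\subset R'}\frac{\Delta_i(Q)}{V_i(Q)}\,dm(\zeta).
\end{equation}
For fixed $\zeta$ the arcs in this sum form a chain $Q_1\supset\dots\supset Q_s$, in which each arc is the parent of the next. Since $1-1/t\le\log t$, the sum is at most
\[
1+\sum_{l=2}^s\log\frac{V_i(Q_l)}{V_i(Q_{l-1})}\le1+\log\frac{V_i(Q_s)}{V_i(R')}.
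\]
By Lemma \ref{av}(c), the last logarithm exceeds $t$ on a set of measure $\lesssim e^{-t/4}|R|$. Thus \eqref{chain} is $\lesssim|R|$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X,Y$ be symmetric spaces and $b\in L^1$. Then $H_b$ is bounded from $H[X]$ to $Y$ if and only if it has a symbol $\mu\in M_\D(X,Y)$. Moreover,
\[
\|H_b\|\le\inf_\mu\|\mu\|_{M_\D}\le C\|H_b\|,
\]
where the infimum is over all symbols and $C$ is an absolute constant.
\end{theorem}
\begin{proof}
The first inequality is immediate. Suppose $\|H_b\|<\infty$. For $u\in C(\overline\D)$ let
\[
q(u)=\inf\Big\{\sum_{i=1}^N\|f_i\|_X\|g_i\|_{Y'}:\ f_i,g_i\in\cA,\ |u|\le\sum_{i=1}^N|f_ig_i|\text{ on }\overline\D\Big\}.
\]
This is a continuous seminorm on $C(\overline\D)$. Let $F\in\cA_0$ and $|F|\le\sum_i|f_ig_i|$. Apply Lemma \ref{key} with
\[
G_i=f_ig_i,\qquad k_i=(|f_i|+\varepsilon)^{1/4}(|g_i|+\varepsilon)^{1/4}.
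\]
By the Cauchy--Schwarz inequality, $w_i\le(|f_i|+\varepsilon)^\natural(|g_i|+\varepsilon)^\natural$. So \eqref{D}, Lemma \ref{outer} and \eqref{nat} give
\[
D_b(w_i)\lesssim\|H_b\|\,\big\||f_i|+\varepsilon\big\|_X\big\||g_i|+\varepsilon\big\|_{Y'} .
\]
Letting $\varepsilon\to0$, we conclude that $|\int bF\,dm|\le C\|H_b\|\,q(F)$ on $\cA_0$.

By the Hahn--Banach and Riesz theorems there is a symbol $\mu$ with $|\int u\,d\mu|\le C\|H_b\|\,q(u)$ for all $u\in C(\overline\D)$. Take $u=fgs$, where $f,g\in\cA$ and $s$ is continuous with $|s|\le1$. Then $q(u)\le\|f\|_X\|g\|_{Y'}$, and the supremum over $s$ gives $\|\mu\|_{M_\D}\le C\|H_b\|$.
\end{proof}

\begin{remark}
Symmetry was used only through \eqref{nat} and the estimate of $f_r$, and $|f_r|\lesssim f^\natural$ for $f\in H^\infty$. So, with constants depending on the spaces, Theorem \ref{main} holds for all Banach function spaces such that $X$ and $Y'$ contain $L^\infty$ and satisfy \eqref{nat}. This is the case whenever $\cM$ is bounded on $X$ and on $Y'$.
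\end{remark}

\section{Hankel operators on Hardy--Orlicz spaces}

We first reduce Theorem \ref{main} to multipliers of finite sequences. For a sparse tree $\cS$ and $c=(c_Q)_{Q\in\cS}$ put $\|c\|_{X(\cS)}=\|\sum_Qc_Q\chi_{E_Q}\|_X$. Let $\|c\|_\cS$ be the norm of $c$ as a multiplier from $X(\cS)$ to $Y(\cS)$. Averaging over the sets $E_Q$ is a contraction on symmetric spaces, so
\begin{equation}\label{MS}
\|c\|_\cS\approx\sup\Big\{\sum_Q|c_Q|x_Qy_Q|Q|:\ x,y\ge0,\ \|x\|_{X(\cS)}\le1,\ \|y\|_{Y'(\cS)}\le1\Big\}.
\end{equation}
The mean oscillation of $b$ is measured by
\[
\omega_b(Q)=\min_{c\in\mathbb C}\frac1{|Q|}\int_{3Q}|b-c|\,dm .
\]

\begin{lemma}\label{stop}
For nonzero $f,g\in\cA$ there are a sparse tree $\cS$ and sequences $x,y$ such that $|f|\le x_Q$ and $|g|\le y_Q$ on $\Omega_Q$, while $\|x\|_{X(\cS)}\lesssim\|f\|_X$ and $\|y\|_{Y'(\cS)}\lesssim\|g\|_{Y'}$.
\end{lemma}
\begin{proof}
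Let $k=|f|^{1/2}$ and $l=|g|^{1/2}$. Choose $n$ such that on boxes of arcs of length $2^{-n}$ the oscillations of $f$ and $g$ are at most $[k]_\T^2$ and $[l]_\T^2$, respectively. Let the children of $Q$ be the maximal arcs $Q'\subset Q$ with $|Q'|\ge2^{-n}$ and either $[k]_{Q'}>\lambda[k]_Q$ or $[l]_{Q'}>\lambda[l]_Q$. By Lemma \ref{av}(c) the tree is sparse for a large absolute $\lambda$. By Lemma \ref{av}(a) we may take $x_Q=C[k]_Q^2$ and $y_Q=C[l]_Q^2$. On $E_Q$ we have $x_Q\lesssim f^\natural$ and $y_Q\lesssim g^\natural$, so \eqref{nat} applies.
\end{proof}

\begin{theorem}\label{discrete}
Let $X,Y$ be symmetric spaces and let $\cS$ run over all sparse trees.
\begin{itemize}
\item[i)] $\|\mu\|_{M_\D}\approx\sup_\cS\big\|\big(|\mu|(\Omega_Q)/|Q|\big)_Q\big\|_\cS$ for every measure $\mu$ on $\overline\D$.
\item[ii)] $\|H_b\|\lesssim\sup_\cS\|\omega_b\|_\cS$ for every $b\in L^1$.
\item[iii)] If $X$ or $Y$ has nontrivial Boyd indices and $\overline b\in H^1$, then $\|H_b\|\approx\sup_\cS\|\omega_b\|_\cS$.
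\end{itemize}
\end{theorem}

The assumption on $b$ in iii) is a normalization. Indeed, $H_b$ depends only on $(I-P)b$. If $H_b$ is bounded, then under the assumption on the indices $(I-P)b$ is integrable, as one sees by testing with $f=1$ or with $g=z$. Part iii) is close to the description of duals of real Hardy spaces by Campanato-type conditions in \cite{ZHYY22}.

\begin{proof}
i) The upper estimate follows from Lemma \ref{stop} and \eqref{MS}. For the lower one, fix $\cS$ and $x\ge0$, $x\neq0$. It suffices to find an element of $\cA$ with norm $\lesssim\|x\|_{X(\cS)}$ and modulus $\gtrsim x_Q$ on each $S_Q$, and to do the same for $y$.

Let $v=\varepsilon+\max_Qx_Q\chi_Q$. By sparseness and \eqref{dil}, $\|v\|_X\le3\|x\|_{X(\cS)}$ for small $\varepsilon$. Let $f$ be outer with $|f|=v^\natural$. We have $v^\natural(\zeta)\gtrsim x_Q(1+d(\zeta,Q)/|Q|)^{-2}$. Integrating the logarithm of this inequality against the Poisson kernel, we get $|f(t\zeta)|\gtrsim x_Q$ for $\zeta\in Q$, $0\le t<1$ and $1-t\le2|Q|$. So $f_r$ has the required properties when $0<1-r\le\min_{Q\in\cS}|Q|$.

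ii) Given $f\in\cA$ and $g\in\cA_0$, take $\cS,x,y$ from Lemma \ref{stop}. Let $h_Q$ be the constant realizing $\omega_b(Q)$ and put $B_Q=C\,\cP[|b-h_Q|^{1/2}\chi_{3Q}]^2$. Let $z\in\D$ be a common boundary point of $\Omega_Q$ and $\Omega_{Q'}$. The arc of length $1-|z|$ centered at $z/|z|$ lies in $3Q\cap3Q'$ and has harmonic measure $\gtrsim1$ at $z$. Integrating
\[
|h_Q-h_{Q'}|^{1/2}\le|b-h_Q|^{1/2}+|b-h_{Q'}|^{1/2}
\]
over this arc, we get $|h_Q-h_{Q'}|\le B_Q(z)+B_{Q'}(z)$ for a suitable $C$. By \eqref{len} and Carleson's theorem, $\int B_Q\,d\ell_Q\lesssim|Q|\omega_b(Q)$. Now Lemma \ref{cauchy} gives $|\int bfg\,dm|\lesssim\sum_Qx_Qy_Q|Q|\omega_b(Q)$, and \eqref{MS} applies.

iii) Fix $\cS$ and $x,y$ as in \eqref{MS}. By duality and approximation there are smooth functions $s_Q$ of mean zero with $|s_Q|\le2\chi_{3Q}$ and $\int bs_Q\,dm\ge|Q|\omega_b(Q)/2$. Put $F=\sum_Qx_Qy_QPs_Q\in\cA_0$. Since $\overline b\in H^1$,
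\[
\int bF\,dm=\sum_Qx_Qy_Q\int bs_Q\,dm\ge\frac12\sum_Qx_Qy_Q|Q|\omega_b(Q).
\]
Outside $9Q$ the cancellation of $s_Q$ gives $|Ps_Q|\lesssim(\cM\chi_Q)^2$, and on $9Q$ we use $|Ps_Q|\le1+|Ps_Q|^2$. As $\cM\chi_Q\lesssim\cM\chi_{E_Q}$, it follows that
\[
|F|\lesssim\sum_Qx_Qy_Q\big((\cM\chi_{E_Q})^2+|Ps_Q|^2\big),\qquad|s_Q|\lesssim\cM\chi_{E_Q}.
\]

Consider the Calder\'on product $Z=X^{1/2}(Y')^{1/2}$. The norm of a dilation on $Z$ is at most the geometric mean of its norms on $X$ and $Y'$, so $Z$ has nontrivial Boyd indices. The $\ell^2$-valued versions of $P$ and $\cM$ are bounded on $L^p$ for $1<p<\infty$ (see \cite{FS71} for $\cM$), hence on $Z$ by Boyd's interpolation theorem \cite{BS88}. Consequently,
\[
\big\||F|^{1/2}\big\|_Z\lesssim\Big\|\Big(\sum_Qx_Qy_Q\chi_{E_Q}\Big)^{1/2}\Big\|_Z\le1 .
\]
Thus $|F|\le uv$ with $\|u\|_X\|v\|_{Y'}\lesssim1$, and Lemma \ref{outer} gives $|\int bF\,dm|\lesssim\|H_b\|$.
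\end{proof}

For Orlicz spaces the norm $\|c\|_\cS$ can be computed. Put
\[
\psi_Q=\varphi\ominus_{a(Q)}\varphi_1,\qquad\text{where}\quad a(Q)=\varphi_1^{-1}(1/|Q|).
\]
The next lemma uses the argument of Djakov and Ramanujan \cite{DR00}, as do \cite{LT17} and \cite{LT21}.

\begin{lemma}\label{seq}
If $X=L^{\varphi_1}$ and $Y=L^\varphi$, then
\[
\|c\|_\cS\approx\inf\Big\{\lambda>0:\sum_{Q\in\cS}|Q|\,\psi_Q(|c_Q|/\lambda)\le1\Big\}.
\]
\end{lemma}
\begin{proof}
Replacing $|E_Q|$ by $|Q|$ in the modulars changes the norms by a factor of at most $2$; we do so. Let $c\ge0$. Suppose $\sum_Q|Q|\psi_Q(c_Q)\le1$ and $I_{\varphi_1}(x)\le1$. Then $|x_Q|\le a(Q)$, so $I_\varphi(cx)\le2$. Thus the multiplier norm of $c$ is at most $2$.

Conversely, let this norm be at most $1/2$ and let $0\le x_Q\le a(Q)$. We have to show that $I_\varphi(cx)-I_{\varphi_1}(x)\le1$. Replacing some $x_Q$ by zero, we may assume that $\varphi_1(x_Q)\le\varphi(c_Qx_Q)$ for all $Q$. Each term of $I_{\varphi_1}(x)$ is at most $1$. So if $I_{\varphi_1}(x)>1$, some restriction $x'$ of $x$ has $1<I_{\varphi_1}(x')\le2$. But then $\|cx'\|_\varphi\le1$, whence $I_{\varphi_1}(x')\le I_\varphi(cx')\le1$, a contradiction. Therefore $I_{\varphi_1}(x)\le1$, and so $I_\varphi(cx)\le1$.
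\end{proof}

Theorems \ref{main} and \ref{discrete} and Lemma \ref{seq} together give the following.

\begin{theorem}\label{orlicz}
Let $\varphi,\varphi_1$ be Young functions and $b\in L^1$. Then $H_b$ is bounded from $H[L^{\varphi_1}]$ to $L^\varphi$ if and only if there are a symbol $\mu$ and $\lambda>0$ such that
\[
\sum_{Q\in\cS}|Q|\,\psi_Q\Big(\frac{|\mu|(\Omega_Q)}{\lambda|Q|}\Big)\le1\quad\text{for every sparse tree }\cS .
\]
If one of the two Orlicz spaces is reflexive and $\overline b\in H^1$, this happens if and only if, for some $\lambda>0$,
\begin{equation}\label{osc}
\sum_{Q\in\cS}|Q|\,\psi_Q\big(\omega_b(Q)/\lambda\big)\le1\quad\text{for every sparse tree }\cS .
\end{equation}
In both cases the infimum of admissible $\lambda$ is equivalent to $\|H_b\|$.
\end{theorem}

\begin{remark}
If both spaces are reflexive, \eqref{osc} also characterizes those $b\in L^1$ for which the commutator $[b,P]$ is bounded from $L^{\varphi_1}$ to $L^\varphi$. Indeed, $[b,P]=(I-P)bP-Pb(I-P)$ has norm equivalent to $\|H_b\|+\|H_{\overline b}\|$. Apply Theorem \ref{discrete} ii) to $b$ and $\overline b$, and iii) to $(I-P)b$ and $\overline{Pb}$.

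For the pair $L^p,L^q$ condition \eqref{osc} reads $\omega_b(Q)\lesssim|Q|^{1/p-1/q}$ if $p\le q$, and $\sup_\cS\sum_Q|Q|\omega_b(Q)^r<\infty$ with $1/r=1/q-1/p$ if $p>q$. These are the $BMO$, H\"older and $L^r$ regimes of commutator theory (see \cite{Ja78,Hy21}). A general pair of Young functions may switch between them infinitely often.
\end{remark}

\section{Symbols on the circle}

Identify $\T$ with $(0,1]$ and let $I_k=(2^{-k-1},2^{-k}]$, $k\ge0$. Following Kalton \cite{Ka93}, we associate with $X$ the sequence space $X_d$ normed by $\|\sum_kc_k\chi_{I_k}\|_X$. Its K\"othe dual for the pairing $\sum_kc_kd_k|I_k|$ is $(X')_d$. Put
\[
c_k^\uparrow=\max_{j\le k}|c_j|,\qquad\widetilde c_k=\sum_{j\geq0}4^{-|j-k|}|c_j| .
\]
By \eqref{dil}, the shifts by one place have norm at most $2$ on $X_d$, and
\begin{equation}\label{sh}
\|\widetilde c\|_{X_d}\le3\|c\|_{X_d},\quad\|c^\uparrow\|_{X_d}\le2\|c\|_{X_d},\quad\big\|(f^*(2^{-k-1}))_k\big\|_{X_d}\le2\|f\|_X .
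\end{equation}
Also by \eqref{dil}, a measurable map $j:\T\to\{0,1,\dots\}$ with $|\{j\ge k\}|\lesssim2^{-k}$ satisfies
\begin{equation}\label{comp}
\|c_{j(\cdot)}\|_X\lesssim\|c\|_{X_d}.
\end{equation}
In this section and the next, $M=M(X,Y)$.

\begin{lemma}\label{HB}
If $M\ne\{0\}$ and $|\int bF\,dm|\le C\|F\|_{M'}$ for all $F\in H_0^\infty$, then $b\in M+H^1$.
\end{lemma}
\begin{proof}
If $M'=L^\infty$, then $M=L^1$ and there is nothing to prove. Otherwise $\|\chi_E\|_{M'}\to0$ as $|E|\to0$. Hence a Hahn--Banach extension of our functional to $(L^\infty,\|\cdot\|_{M'})$ is given by a density $a$, and $a\in M''=M$. The function $b-a$ annihilates $H_0^\infty$, so it belongs to $H^1$.
\end{proof}

\begin{theorem}\label{circle}
For symmetric spaces $X,Y$ the following are equivalent:
\begin{itemize}
\item[i)] Nehari's theorem \eqref{N} holds for all $b\in L^1$;
\item[ii)] $M(X_d,Y_d)=M(X,Y)_d$;
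\item[iii)] $c\in M(X_d,Y_d)$ implies $c^\uparrow\in M(X_d,Y_d)$.
\end{itemize}
\end{theorem}
\begin{proof}
The inclusion $M_d\subset M(X_d,Y_d)$ and the implication from right to left in \eqref{N} always hold. Since $M(X_d,Y_d)$ contains the unit vectors, ii) forces $M\ne\{0\}$. It also forces equivalence of the norms, by the closed graph theorem.

By \eqref{sh}, ii) implies iii). Conversely, assume iii), take $c\in M(X_d,Y_d)$ and let $a=\sum_kc_k^\uparrow\chi_{I_k}$. This function is non-increasing, so by \eqref{sh}
\[
\int|afg|\,dm\le\sum_kc^\uparrow_kf^*(2^{-k-1})g^*(2^{-k-1})|I_k|\le4\|c^\uparrow\|_{M(X_d,Y_d)}\|f\|_X\|g\|_{Y'} .
\]
Hence $a\in M$ and $c\in M_d$.

\smallskip
\emph{ii) implies i).} Let $H_b$ be bounded and $0\neq F\in H_0^\infty$. We split $F$ by an analytic partition of unity, an idea of Bourgain and Kislyakov (see \cite{Ki98}).

By Ryff's theorem \cite[Chapter 2, Section 7]{BS88}, $|F|=F^*\circ\rho$ for a measure preserving map $\rho:\T\to(0,1)$. Let $G$ be analytic in $\D$ with $\operatorname{Re}G=\cP[\rho^{-1/2}]$ and $G(0)$ real. Conjugation is bounded on $L^{2,\infty}$, so the boundary function $\tau=|G|^{-2}$ satisfies
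\[
0<\tau\le\rho,\qquad|\{\tau\le t\}|\lesssim t .
\]
Define $j(\zeta)$ by $\tau(\zeta)\in I_{j(\zeta)}$. Then \eqref{comp} applies. With $\alpha_k=F^*(2^{-k-1})$ we have $|F(\zeta)|\le\alpha_{j(\zeta)}$.

In the right half-plane the function $r(z)=\big(1-(z/(1+z))^{12}\big)^{12}$ satisfies
\[
|r(z)|\lesssim\min(1,|z|^{-12}),\qquad|1-r(z)|\lesssim\min(1,|z|^{12}).
\]
Put $\phi_0=r(G)$ and $\phi_k=r(2^{-k/2}G)-r(2^{-(k-1)/2}G)$ for $k\ge1$. Then $\phi_k\in H^\infty$, the series $\sum_k\phi_k$ converges boundedly to $1$ a.e., and $|\phi_k(\zeta)|\lesssim64^{-|j(\zeta)-k|}$. As $\alpha_j\le4^{|j-k|}\widetilde\alpha_k$, we obtain
\begin{equation}\label{piece}
|F\phi_k(\zeta)|\lesssim\widetilde\alpha_k\,16^{-|j(\zeta)-k|}.
\end{equation}

Define $c_k=|\int bF\phi_k\,dm|/(\widetilde\alpha_k|I_k|)$. Let $x,y\ge0$ be finitely supported sequences. For suitable unimodular $\epsilon_k$ the function
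\[
U=\sum_k\epsilon_kx_ky_k\,F\phi_k/\widetilde\alpha_k\in H_0^\infty
\]
satisfies $\int bU\,dm=\sum_kc_kx_ky_k|I_k|$. By \eqref{piece}, $|U|\lesssim\widetilde x_{j(\cdot)}\widetilde y_{j(\cdot)}$. So Lemma \ref{outer}, \eqref{comp} and \eqref{sh} give
\[
\sum_kc_kx_ky_k|I_k|\lesssim\|H_b\|\,\|x\|_{X_d}\|y\|_{(Y')_d}.
\]
This means that $\|c\|_{M(X_d,Y_d)}\lesssim\|H_b\|$. By ii) and \eqref{sh},
\[
\Big|\int bF\,dm\Big|\le\sum_kc_k\widetilde\alpha_k|I_k|\le\|c\|_{M_d}\|\widetilde\alpha\|_{(M')_d}\lesssim\|H_b\|\,\|F\|_{M'} ,
\]
and Lemma \ref{HB} applies.

\smallskip
\emph{i) implies ii).} Let $0\le c\in M(X_d,Y_d)$, $c\ne0$. Then $c\in Y_d$, so $\sum_kc_k|I_k|<\infty$. Put $z_k=1-2^{-k-1}$ and
\[
b=\sum_kc_k|I_k|\cP_{z_k}\in L^1,\qquad\text{so that}\quad\int bF\,dm=\sum_kc_k|I_k|F(z_k)\quad(F\in H^\infty).
\]
By Lemma \ref{av}, each $f\in H^\infty$ satisfies $|f(z_k)|\lesssim f^\natural(e^{2\pi it})$ for $t\in I_k$. Hence $\|(f(z_k))_k\|_{X_d}\lesssim\|f\|_X$, and likewise for $Y'$. Thus $H_b$ is bounded, and i) provides $a\in M$ with $b-a\in H^1$.

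For a finitely supported sequence $\lambda\ge0$ let
\[
F(z)=z\sum_k\lambda_k\,\kappa\Big(\frac{2^{-k-1}}{1-z}\Big),\qquad\kappa(s)=\frac{16s^2}{(1+s)^4}.
\]
In the right half-plane $|\kappa(s)|\le16\min(|s|,1/|s|)^2$. Therefore $F\in H_0^\infty$, and $|F(\zeta)|\lesssim\widetilde\lambda_j$ when $2d(\zeta,1)\in I_j$. Since $\kappa>0$ on $(0,\infty)$ and $\kappa(1)=1$, we have $F(z_k)\ge\lambda_k/2$. Consequently,
\[
\sum_kc_k\lambda_k|I_k|\le2\Big|\int aF\,dm\Big| .
\]
In particular $a\ne0$, so $M$ is a symmetric space. By \eqref{comp} and \eqref{sh}, the right-hand side is $\lesssim\|a\|_M\|\lambda\|_{(M')_d}$. Taking the supremum over $\lambda$, we get $c\in M_d$.
\end{proof}

\begin{example}
Let $X=L^{2,1}$ and $Y=L^2$. Then $X_d$ and $Y_d$ are $\ell^1$ and $\ell^2$ with the same weight $2^{-k/2}$. So $M(X_d,Y_d)=\ell^\infty$ and Nehari's theorem holds, with $M=L^\infty$. Here $X$ does not factorize $Y$, and the two spaces have the same Boyd indices.
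\end{example}

\section{Factorization}

By the last example, Nehari's theorem is in general weaker than factorization. For Orlicz spaces there is no gap between them.

\begin{theorem}\label{factor}
Let $\varphi,\varphi_1$ be Young functions. The following are equivalent:
\begin{itemize}
\item[i)] $H_b$ is bounded from $H[L^{\varphi_1}]$ to $L^\varphi$ if and only if $b\in L^{\varphi\ominus\varphi_1}+H^1$;
\item[ii)] $L^{\varphi_1}$ factorizes $L^\varphi$;
\item[iii)] $\varphi_1^{-1}(\varphi\ominus\varphi_1)^{-1}\approx\varphi^{-1}$ for large arguments.
\end{itemize}
\end{theorem}
\begin{proof}
Let $X=L^{\varphi_1}$ and $Y=L^\varphi$. By \eqref{LT}, condition i) is \eqref{N}. The equivalence of ii) and iii) is \cite[Theorem 2]{LT17}.

Assume ii). It is shown in \cite[Section 5]{Le19} that for symmetric spaces $X\odot M=Y$ implies $M'=X\odot Y'$. Lemmas \ref{outer} and \ref{HB} then give i).

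Assume i). By Theorem \ref{circle} and \eqref{LT}, $M(X_d,Y_d)=(L^{\varphi\ominus\varphi_1})_d$ with equivalent norms. The $k$-th unit vector has norm $\|\chi_{I_k}\|_\varphi/\|\chi_{I_k}\|_{\varphi_1}$ in the first space and $\|\chi_{I_k}\|_{\varphi\ominus\varphi_1}$ in the second. Hence
\[
\frac{\varphi_1^{-1}(v)}{\varphi^{-1}(v)}\approx\frac1{(\varphi\ominus\varphi_1)^{-1}(v)}\qquad\text{for }v=2^{k+1},\ k\ge0 .
\]
The three inverses are concave and non-decreasing, so the same holds for all $v\ge2$.
\end{proof}

\begin{example}
Let $\varphi(u)=u^3$ and $\eta(s)=\frac1{12}\operatorname{dist}(s,\{0,1,4,9,\dots\})$. In logarithmic coordinates the function $v^{1/3}e^{-\eta(\log v)}$, $v\ge1$, has slopes between $1/4$ and $5/12$. So it is equivalent to $\varphi_1^{-1}$ for some Young function $\varphi_1$, and $L^{\varphi_1}$ is reflexive and contained in $L^3$.

The ratio $\|\chi_E\|_\varphi/\|\chi_E\|_{\varphi_1}\approx e^{-\eta(\log(1/|E|))}$ is a lower bound for $\|\chi_E\|_M$, and it does not tend to $0$ as $|E|\to0$. Hence $M(L^{\varphi_1},L^3)=L^\infty$. Since $\eta$ is unbounded, $L^{\varphi_1}\neq L^3$, so factorization fails. By Theorem \ref{factor} there is a bounded Hankel operator from $H[L^{\varphi_1}]$ to $L^3$ none of whose symbols is a pointwise multiplier on the circle. By Theorem \ref{main} it has one on the disc.
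\end{example}

\end{document}
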